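\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}
\nc{\Hom}{\on{Hom}}
\nc{\Rep}{\on{Rep}}
\nc{\Sym}{\on{Sym}}
\nc{\sym}{\on{sym}}
\nc{\add}{\on{sum}}
\nc{\Hhom}{\underline{\on{Hom}}}
\nc{\bF}{{\mathbf F}}
\nc{\DD}{{\mathbb D}}
\nc{\cG}{{\check G}}
\nc{\CS}{{\mathcal S}}
\nc{\CA}{{\mathcal A}}
\nc{\CK}{{\mathcal K}}
\nc{\CL}{{\mathcal L}}
\nc{\CP}{{\mathcal P}}
\nc{\CQ}{{\mathcal Q}}
\nc{\CT}{{\mathcal T}}
\nc{\wK}{\widetilde{\mathcal K}}
\nc{\db}{{\overline d}}

\title[On the Hecke eigen-property]{On the Hecke eigen-property with coefficients
of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

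\begin{document}

\maketitle

\section{Introduction}

\ssec{} \label{defs}

In his work \cite{Ga} on de Jong's conjecture \cite{DJ}, Gaitsgory conjectured that
the Hecke eigen-property for $GL_n$ can be tested on the standard representation
alone, whatever the characteristic of the coefficients. This note proves his
conjecture in every characteristic other than $2$, and for perverse sheaves in
characteristic $2$ as well. We begin with the statement.

Let $X$ be a smooth projective connected curve over an algebraically closed field $k$,
and let $l$ be a prime invertible in $k$. The coefficient field $\bF$ is a finite
extension of ${\mathbb F}_l$, of ${\mathbb F}_l((t))$ or of ${\mathbb Q}_l$.
Write $\cG$ for the algebraic group $GL_n$ over $\bF$, and $V_0$ for its standard
representation. Each $V\in\Rep(\cG)$ defines a Hecke functor
$$H(V,\cdot):D(\Bun_n)\to D(\Bun_n\times X),$$
which we normalize so that the trivial representation gives the pull-back.

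Let $E$ be a local system of rank $n$ on $X$, and let $E^V$ be the local system
associated with $V$. A {\it Hecke eigen-structure} on $\CS\in D(\Bun_n)$ is a family
of isomorphisms
$$\beta(V):\CS\boxtimes E^V\to H(V,\CS),$$
functorial in $V$, whose iterates
$\CS\boxtimes E^{V_1}\boxtimes E^{V_2}\to H(V_1\boxtimes V_2,\CS)$ on
$\Bun_n\times X^2$ satisfy two conditions:

\smallskip

\noindent 1) The transposition of $X^2$ carries the iterate for $(V_1,V_2)$ to the one
for $(V_2,V_1)$.

\noindent 2) The restriction of the iterate to the diagonal is $\beta(V_1\otimes V_2)$.

\smallskip

A {\it $GL_n$-Hecke structure} is a single isomorphism
$\beta:\CS\boxtimes E\to H(V_0,\CS)$ that satisfies 1) for $V_1=V_2=V_0$.
All of this takes place in triangulated categories, and no higher homotopies are given.

\begin{conj}[\cite{Ga}, Conjecture 3.3] \label{conj}
For any $E$, a complex that has a $GL_n$-Hecke structure also has a Hecke eigen-structure.
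\end{conj}

Our result is the following.

\begin{thm} \label{main}
Let $E$ be any local system of rank $n$, and let $\beta$ be a $GL_n$-Hecke structure on
any $\CS\in D(\Bun_n)$.

\smallskip

\noindent{\em (1)} If $\on{char}(\bF)\neq 2$, then $\beta$ extends canonically to a
Hecke eigen-structure.

\smallskip

\noindent{\em (2)} The same holds in characteristic $2$ if
$\Hom(\CS|_U,\CS|_U[-2])=0$ for all quasi-compact open $U\subset\Bun_n$, for example
if $\CS$ is perverse.

\smallskip

\noindent{\em (3)} With no assumption on $\bF$ or $\CS$, there are isomorphisms
$\CS\boxtimes E^V\simeq H(V,\CS)$, functorial in the polynomial representation $V$.
Taking $V=\Lambda^i(V_0)$, we see that $\CS$ is a weak Hecke eigen-sheaf in the sense
of \cite{Ga}.
\end{thm}

\ssec{}

In characteristic $0$ every irreducible polynomial representation is cut out of a tensor
power of $V_0$ by a projector, and the conjecture goes back to \cite{Ga2}.
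The argument of \cite{FGV} uses the same projectors to give the weak eigen-property
when $\on{char}(\bF)>n$; see \cite{Ga}, Lemma 3.4.
In positive characteristic, Appendix A of \cite{Ga} treats cuspidal perverse
sheaves, and this was the only evidence offered there. That proof uses the exactness of
Hecke functors on cuspidal objects, in order to take coinvariants of symmetric groups
in an abelian category.

The limits of Theorem \ref{main} should be stated plainly. It is a narrower result than
the main theorem of \cite{Ga}: it does not construct $\CS$, and it gives no new case of
de Jong's conjecture. It also leaves Conjecture \ref{conj} open for general complexes in
characteristic $2$.

\ssec{}

Put $W=E^*\otimes V_0$, and let $\Gamma^d(W)\subset W^{\otimes d}$ be the invariants of
the symmetric group $\Sigma_d$. The isomorphism $\beta$ gives a $\Sigma_d$-invariant map
from $\CS\boxtimes\bF_X$ to $H(W^{\otimes d},\CS)$. The problem is to lift these maps to
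$H(\Gamma^d(W),\CS)$, multiplicatively in $d$. This reduction is a variant of the one in
\cite{Ga}, Appendix A. In a triangulated category, however, an invariant map need
not lift to the invariants.

We overcome this in two steps. First, tensoring with a large Steinberg module splits any
given short exact sequence of representations, a device familiar from the theory of
abelian envelopes \cite{CEH}. On our $\CS$ the Steinberg module can be cancelled, and
this solves the problem at each point of $X$.

Secondly, we glue over the symmetric power $X^{(d)}$, using Laumon's sheaf \cite{La}, and
only then restrict to the diagonal. Since the diagonal is a curve, only cohomology of
$X^{(d)}$ in degrees $\leq 3$ matters. By Deligne's symmetric K\"unneth formula \cite{De},
it injects in this range into the cohomology of $X^d$, where there is no obstruction.

\medskip

Sect.~\ref{review} collects what we need about Hecke functors. In Sect.~\ref{reduction}
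we deduce Theorem \ref{main} from a descent statement, Proposition \ref{descent}, which
is proved in Sect.~\ref{sect descent}. Sect.~\ref{powers} contains the proofs of two
facts about symmetric powers.

\section{Review of Hecke functors} \label{review}

\ssec{}

We use the six operations on stacks of \cite{LO}, and we ignore Tate twists.
For a stack of finite type, $D(\cdot)$ is the bounded constructible derived category;
its Hom spaces are finite-dimensional. For a variety $T$, objects of $D(\Bun_n\times T)$
are bounded and constructible over each quasi-compact open $U\subset\Bun_n$, and a
morphism is a compatible family of morphisms over such $U$.
The symbols $h^j$ and $\tau$ refer to the usual t-structure.

\ssec{}

Let $\CA$ be the tensor category of local systems on $X$ with an algebraic action of
$\cG$. We use the geometric Satake equivalence (\cite{MV}, and \cite{Ga}, Sect. 2). It
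assigns to $M\in\CA$ a kernel on the affine Grassmannian over $X$, and hence functors
$$H(M,\cdot):D(\Bun_n\times T)\to D(\Bun_n\times T\times X).$$
They commute with pull-back and finite direct image in $T$, and with tensoring by
complexes on $T$. If $\cG$ acts trivially on $M$, then $H(M,B)=B\boxtimes M$.

We write $H(M_1\boxtimes\dots\boxtimes M_d,\cdot)$ for the iterates. They are equivariant
for permutations of the factors, and their restriction to the diagonal is
$H(M_1\otimes\dots\otimes M_d,\cdot)$, compatibly with permutations.

For distinct points $x_1,\dots,x_s\in X(k)$, the tensor category $\Rep(\cG^s)$ acts on
$D(\Bun_n\times T)$. We denote this action by $N*B$. It takes short exact sequences
to exact triangles.

The restriction of $H(M,B)$ to a quasi-compact open $U$ depends only on the restriction
of $B$ to a larger quasi-compact open. So we may apply Hecke functors to morphisms
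defined over a sufficiently large open substack, and we do so without comment.

\ssec{}

Fix $E$, and put $W=E^*\otimes V_0\in\CA$ and $L=E^*\otimes E$.
The notion of a $GL_n$-Hecke structure makes sense for $B\in D(\Bun_n\times T)$.
Since adjacent transpositions generate $\Sigma_d$, such a structure gives
$\Sigma_d$-equivariant isomorphisms
\begin{equation} \label{iterate}
H(V_0^{\boxtimes d},B)\simeq B\boxtimes E^{\boxtimes d},\qquad
H(W^{\boxtimes d},B)\simeq B\boxtimes L^{\boxtimes d}.
\end{equation}
Since Hecke functors commute, it also induces a $GL_n$-Hecke structure on each $H(M,B)$.

\ssec{}

For a sequence $\db=(d_1,\dots,d_r)$ with sum $d$, set
$$X^{(\db)}=\prod X^{(d_i)},\qquad \Sigma_\db=\prod\Sigma_{d_i},\qquad
\Gamma^\db(W)=\bigotimes\Gamma^{d_i}(W).$$
Let $\sym:X^d\to X^{(\db)}$ be the quotient map, $\Delta:X\to X^{(\db)}$ the diagonal, and
$\add:X^{(d,e)}\to X^{(d+e)}$ the addition of divisors.

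The next proposition lists the properties of Laumon's sheaf that we need. It is close to
\cite{Ga}, Theorem 2.6 and Proposition 5.4. We prove it in Sect.~\ref{proof laumon}.

\begin{prop} \label{laumon}
There are functors
$H(W^{(\db)},\cdot):D(\Bun_n\times T)\to D(\Bun_n\times T\times X^{(\db)})$,
given by Hecke kernels, and $\Sigma_\db$-invariant natural maps
$$\sym_*H(W^{\boxtimes d},B)\overset{\pi}\longrightarrow H(W^{(\db)},B)
\overset{\iota}\longrightarrow\sym_*H(W^{\boxtimes d},B)$$
with $\iota\circ\pi=\sum_{\sigma\in\Sigma_\db}\sigma$, such that:

\smallskip

\noindent{\em (1)} $H(W^{(\db)},\cdot)$ is the composition of the functors
$H(W^{(d_i)},\cdot)$, and it commutes with every $H(M,\cdot)$. Both identifications
respect $\iota$.

\smallskip

\noindent{\em (2)} $\Delta^*\iota$ identifies with
$H(\Gamma^\db(W),B)\to H(W^{\otimes d},B)$, compatibly with {\em (1)}.

\smallskip

\noindent{\em (3)} There is a map $H(W^{(d+e)},B)\to\add_*H(W^{(d,e)},B)$ that respects
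$\iota$. On the diagonal it is induced by the inclusion
$\Gamma^{d+e}(W)\subset\Gamma^d(W)\otimes\Gamma^e(W)$.

\smallskip

\noindent{\em (4)} Let $i_D$ be the inclusion of a $k$-point of $X^{(\db)}$ with support
$\{x_1,\dots,x_s\}$. There is a representation $N$ of $\cG^s\times\Sigma_\db$ such that
$i_D^!\pi[2d]$ identifies equivariantly with the map $N*B\to N_{\Sigma_\db}*B$ given by
passing to coinvariants.
\end{prop}

\section{The Hecke eigen-property} \label{reduction}

\ssec{}

Let $Y$ be a variety and $m\geq 0$. An {\it $m$-approximation} on $Y$ is a morphism
$\epsilon:\CP\to\bF_Y$ in $D(Y)$ that induces an isomorphism
$\tau^{\geq -m}\CP\simeq\bF_Y$. Pull-backs and external products of $m$-approximations are
$m$-approximations.

The curve $X$ has cohomological dimension $2$. Hence on $X$ a $1$-approximation has a
section, and a $2$-approximation has exactly one. On a point, every approximation has
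exactly one section.

\medskip

Let $U\subset\Bun_n$ be open and quasi-compact, and put $Z=U\times T$. Let $A\in D(Z)$,
and let $B\in D(\Bun_n\times T)$ have a $GL_n$-Hecke structure. Suppose we are given,
over $Z\times X^d$, a $\Sigma_\db$-invariant morphism
$$a:A\boxtimes\bF_{X^d}\to H(W^{\boxtimes d},B).$$
By adjunction we also view it as a morphism
$A\boxtimes\bF_{X^{(\db)}}\to\sym_*H(W^{\boxtimes d},B)$.

For $m=1,2$, an {\it $m$-descent} of $a$ to $X^{(\db)}$ consists of an $m$-approximation
$\epsilon:\CP\to\bF_{X^{(\db)}}$ and a morphism
$$a':A\boxtimes\CP\to H(W^{(\db)},B).$$
We require that $\iota\circ a'$ and $a\circ\epsilon$ become equal after composing with
some $\CP'\to\CP$ for which $\CP'\to\bF_{X^{(\db)}}$ is an $(m-1)$-approximation.

Composing $\Delta^*a'$ with a section of $\Delta^*\epsilon$, we get
$$a'|_X:A\boxtimes\bF_X\to H(\Gamma^\db(W),B).$$
For $m=2$ this involves no choice of section.

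\begin{prop} \label{descent}
In this situation:

\smallskip

\noindent{\em (1)} A $1$-descent of $a$ exists.

\smallskip

\noindent{\em (2)} A $2$-descent exists if $\on{char}(\bF)\neq 2$ or if
$\Hom_Z(A,B[-2])=0$.

\smallskip

\noindent{\em (3)} In any characteristic, all $2$-descents of $a$ give the same
morphism $a'|_X$.
\end{prop}

In the rest of this section we deduce Theorem \ref{main} from this proposition.

\ssec{}

For $M\in\CA$ put $\Phi(M)=\Hom(\CS\boxtimes\bF_X,H(M,\CS))$. Given $a\in\Phi(M)$ and
$b\in\Phi(M')$, set
$$a\times b=H(M,b)\circ a:\CS\boxtimes\bF_{X^2}\to H(M\boxtimes M',\CS),$$
and let $a\cdot b\in\Phi(M\otimes M')$ be its restriction to the diagonal. These products
are associative and functorial. We say that $a$ and $b$ {\it commute} if the transposition
carries $a\times b$ to $b\times a$.

A morphism $\beta(V):\CS\boxtimes E^V\to H(V,\CS)$ is the same as an element
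$b_V\in\Phi(\Hhom(E^V,V))$. Conditions 1) and 2) of Sect.~\ref{defs} say that
\begin{equation} \label{conditions}
b_{V_1}\text{ and }b_{V_2}\text{ commute},\qquad
b_{V_1}\cdot b_{V_2}=b_{V_1\otimes V_2}.
\end{equation}
In particular, the given $\beta$ is an element $c\in\Phi(W)$ that commutes with itself.
So $c^{\times d}$ is $\Sigma_d$-invariant.

Let $V$ be a polynomial representation of degree $d$. An isomorphism $f:E_x\to V_0$
induces $V(f):E^V_x\to V$, and $f\mapsto V(f)$ is a homogeneous polynomial map of degree
$d$. This defines a morphism in $\CA$
$$\gamma_V:\Gamma^d(W)\to\Hhom(E^V,V),\qquad f^{\otimes d}\mapsto V(f).$$
Thus any $c_d\in\Phi(\Gamma^d(W))$ gives elements $b_V=\gamma_V(c_d)$, and the
corresponding maps $\beta(V)$ are functorial in $V$.

We call $c_d$ a {\it pointwise lift} if, for every $x\in X(k)$, its image in
$\Phi(W^{\otimes d})$ agrees with $c^d$ over $\Bun_n\times\{x\}$. By uniqueness of sections
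over a point, the restriction to $X$ of any descent of $c^{\times d}$ is a pointwise lift
over $U$.

\begin{lem} \label{split}
Suppose that $B\in D(\Bun_n\times T)$ has a $GL_n$-Hecke structure, and let
$x_1,\dots,x_s$ be distinct points of $X$. Then $N\mapsto N*B$ takes short exact sequences
in $\Rep(\cG^s)$ to split triangles.
\end{lem}

\begin{proof}
We may assume that $\on{char}(\bF)=l$. Let $\on{St}_r$ be the Steinberg module of $\cG$,
of highest weight $(l^r-1)(n-1,\dots,1,0)$. We use three facts.

(a) For $N\in\Rep(\cG^s)$ and $r\gg0$, the module $N\otimes\on{St}_r^{\boxtimes s}$ is
tilting (\cite{CEH}, Sect. 3.3). Extensions between tilting modules split.

(b) The indecomposable tilting module attached to an $l$-regular partition of $q$ with at
most $n$ parts is a summand of $V_0^{\otimes q}$ (\cite{Er}, Sect. 4).
This applies to $\on{St}_r$, whose highest weight has distinct parts.

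(c) The map $\bF[\Sigma_q]\to\on{End}_\cG(V_0^{\otimes q})$ is surjective \cite{DP}.

By (b) and (c), some element of $\bF[\Sigma_q]$ acts on $V_0^{\otimes q}$ as a projector
onto $\on{St}_r$. It acts on $E_x^{\otimes q}$ as a projector of the same rank. By
\eqref{iterate}, the object $B'=\on{St}_r^{\boxtimes s}*B$ is therefore a direct sum of a
positive number of copies of $B$.

Let $N\to N''$ be surjective. By (a), for large $r$ the map $N*B'\to N''*B'$ has a section.
Hence so does its direct summand $N*B\to N''*B$.
\end{proof}

\begin{lem} \label{iso}
If $c_d$ is a pointwise lift, then $\beta(V)$ is an isomorphism for every polynomial
representation $V$ of degree $d$.
\end{lem}

\begin{proof}
It is enough to check this over $U\times\{x\}$, after applying $\Hom(A,\cdot)$ for all
$A\in D(U)$. By Lemma \ref{split}, we then have a natural transformation between two exact
functors of $V$.

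For $V=V_0^{\otimes d}$ it is the isomorphism \eqref{iterate}. The representation
$\Gamma^d(W_x)$ is the kernel of a map between sums of copies of $V_0^{\otimes d}$, so the
assertion holds for it too. Finally, $\gamma_V$ gives a surjection
$E^V_x\otimes\Gamma^d(W_x)\to V$. Applying this to its kernel as well, we present $V$ as
the cokernel of a map between sums of copies of $\Gamma^d(W_x)$.
\end{proof}

\ssec{Proof of Theorem \ref{main}(3)}

Pointwise lifts over $U$ form a finite-dimensional affine space, which is non-empty by
Proposition \ref{descent}(1). Exhaust $\Bun_n$ by a sequence of such $U$. These affine
spaces satisfy the Mittag-Leffler condition, so their inverse limit is non-empty.
Now apply Lemma \ref{iso} in each degree. \qed

\ssec{Proof of Theorem \ref{main}(1) and (2)}

Over each $U$, Proposition \ref{descent}(2) gives a $2$-descent $c'_d$ of $c^{\times d}$ to
$X^{(d)}$. By Proposition \ref{descent}(3), the morphisms $c'_d|_X$ are canonical and
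compatible as $U$ grows. They define a pointwise lift $c_d\in\Phi(\Gamma^d(W))$, with
$c_1=c$. We put $c_0=1$.

\medskip

\noindent{\it Step 1. The inclusion $\Gamma^{d+e}(W)\subset\Gamma^d(W)\otimes\Gamma^e(W)$
carries $c_{d+e}$ to $c_d\cdot c_e$.}

We exhibit two $2$-descents of $c^{\times(d+e)}$ to $X^{(d,e)}$. The first is the pull-back
of $c'_{d+e}$ under $\add$, followed by the map adjoint to that of
Proposition \ref{laumon}(3). The second is
$$\CS\boxtimes\CP\boxtimes\CQ\overset{c'_d}\longrightarrow H(W^{(d)},\CS\boxtimes\CQ)
\overset{c'_e}\longrightarrow H(W^{(d)},H(W^{(e)},\CS)),$$
where $\CP$ and $\CQ$ are the approximations underlying $c'_d$ and $c'_e$.
Their restrictions to $X$ are the image of $c_{d+e}$ and $c_d\cdot c_e$. These agree by
Proposition \ref{descent}(3).

\medskip

\noindent{\it Step 2. If $b\in\Phi(M)$ commutes with $c$, then it commutes with $c_d$.}

Take $T=X$, $A=\CS\boxtimes\bF_X$ and $B=H(M,\CS)$. By assumption, $c^{\times d}\times b$
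and $b\times c^{\times d}$ define the same morphism
$a:A\boxtimes\bF_{X^d}\to H(W^{\boxtimes d},B)$. By Proposition \ref{laumon}(1), both
$H(W^{(d)},b)\circ c'_d$ and $H(M,c'_d)\circ b$ are $2$-descents of $a$.
Their restrictions to $X$ are $c_d\times b$ and the transpose of $b\times c_d$.
Again these agree by Proposition \ref{descent}(3).

\medskip

\noindent{\it Step 3. Conclusion.}

Step 2 with $b=c$ shows that $c_e$ commutes with $c$. Step 2 with $b=c_e$ then shows that
$c_e$ commutes with $c_d$. Moreover, $\gamma_{V_1\otimes V_2}$ is the restriction of
$\gamma_{V_1}\otimes\gamma_{V_2}$ to $\Gamma^{d+e}(W)$. Together with Step 1, this proves
\eqref{conditions} for polynomial representations. The maps $\beta(V)$ are isomorphisms by
Lemma \ref{iso}.

In particular $\beta(\det)$ is an isomorphism. As $\det$ is invertible in $\Rep(\cG)$,
the element $b_{\det}$ has a two-sided inverse for the product. This inverse commutes with
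everything that commutes with $b_{\det}$. For arbitrary $V$, choose $q$ such that
$V\otimes\det^q$ is polynomial, and set
$$b_V=b_{V\otimes\det^q}\cdot b_{\det}^{-q}.$$
By the polynomial case this is independent of $q$, gives functorial isomorphisms
$\beta(V)$, and satisfies \eqref{conditions}. \qed

\section{The descent result} \label{sect descent}

In this section we prove Proposition \ref{descent}. Write $Y=X^{(\db)}$ and
$\Sigma=\Sigma_\db$.

\ssec{}

Let $L^{(\db)}=(\sym_*L^{\boxtimes d})^\Sigma$, with invariants taken in the abelian
category of sheaves. Let $Y^\circ\subset Y$ be the locus where all $d$ points are distinct.
Since $X^d$ is normal, $L^{(\db)}$ is the non-derived direct image of its restriction to
$Y^\circ$. By \cite{Ga}, Proposition 5.4 and the remarks following it,
\begin{equation} \label{dual}
\DD\bigl((L^*)^{(\db)}\bigr)\simeq L^{(\db)}[2d].
\end{equation}
The next statement is proved in Sect.~\ref{proof kunneth}. It is the only place where
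characteristic $2$ is special.

\begin{prop} \label{kunneth}
For any local system $L$ on $X$, the map
$$H^i(Y,L^{(\db)})\to H^i(X^d,L^{\boxtimes d})^\Sigma$$
is injective for $i\leq 3$ and bijective for $i\leq 1$. If $\on{char}(\bF)\neq 2$, it is
also bijective for $i=2$.
\end{prop}

\ssec{}

For $C\in D(Z\times Y)$ put
$$\Psi(C)=(\on{pr}_Y)_*R\Hhom(\on{pr}_Z^*A,C).$$
This complex is bounded below and has constructible cohomology. We have
$$\Hom(A\boxtimes\CP,C)=\Hom(\CP,\Psi(C)),\qquad i_D^!\Psi(C)=R\Hom_Z(A,i_D^!C).$$
Set $\CK=\Psi(H(W^{(\db)},B))$ and $\wK=\Psi(\sym_*H(W^{\boxtimes d},B))$. We keep the
names $\iota$ and $\pi$ for the induced maps between them. With
$R^j=\Hom_Z(A,B[j])$, formula \eqref{iterate} and smooth base change give
\begin{equation} \label{formal}
\wK\simeq\bigoplus_j R^j\otimes\sym_*L^{\boxtimes d}[-j],
\end{equation}
where $\Sigma$ acts only through $\sym_*L^{\boxtimes d}$.

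\begin{lem} \label{sheaves}
The map $\iota$ identifies $h^j(\CK)$ with $R^j\otimes L^{(\db)}\subset h^j(\wK)$.
\end{lem}

\begin{proof}
By Lemma \ref{split}, the functors $N\mapsto\Hom_Z(A,N*B[j])$ are exact, so they commute
with coinvariants. By Proposition \ref{laumon}(4), at every $k$-point of $Y$ the map $\pi$
induces isomorphisms
\begin{equation} \label{costalk}
H^j(i_D^!\wK)_\Sigma\simeq H^j(i_D^!\CK).
\end{equation}
Dually, $h^j(\DD\CK)\simeq h^j(\DD\wK)^\Sigma$. By \eqref{formal}, this is a finite sum of
copies of $(L^*)^{(\db)}$. By \eqref{dual}, the Verdier dual of such a sheaf lies in the
single degree $-2d$. Biduality then shows that each $h^j(\CK)$ is a finite sum of copies
of $L^{(\db)}$.

Over $Y^\circ$ all these sheaves are lisse, so \eqref{costalk} says that $\pi$ identifies
$h^j(\CK)$ with $h^j(\wK)_\Sigma$ there. The stalks of $h^j(\wK)$ on $Y^\circ$ are free
$\bF[\Sigma]$-modules. Hence the norm $\iota\circ\pi$ maps their coinvariants isomorphically
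onto their invariants. So $\iota:h^j(\CK)\to R^j\otimes L^{(\db)}$ is an isomorphism over
$Y^\circ$. Both sheaves are direct images of their restrictions to $Y^\circ$, and the
lemma follows.
\end{proof}

\begin{lem} \label{five}
The map
$$\iota_m:H^0(Y,\tau^{\geq -m}\CK)\to H^0(Y,\tau^{\geq -m}\wK)^\Sigma$$
is bijective for $m\leq 1$ and injective for $m=2$. It is bijective for $m=2$ if
$\on{char}(\bF)\neq 2$ or $R^{-2}=0$.
\end{lem}

\begin{proof}
Both sides vanish for $m=-1$. For $m=0,1,2$, consider the exact sequence
$$H^m(Y,h^{-m}\CK)\to H^0(Y,\tau^{\geq -m}\CK)\to H^0(Y,\tau^{\geq 1-m}\CK)
\overset{\partial}\to H^{m+1}(Y,h^{-m}\CK),$$
and compare it with the one for $\wK$. By \eqref{formal}, the first three terms of the
latter form an equivariantly split short exact sequence, and its $\partial$ is zero.

By Lemma \ref{sheaves} and Proposition \ref{kunneth}, the comparison map is injective on
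the last term. So $\partial=0$ for $\CK$ as well. On the first term the comparison map is
injective too. Its image consists of all the invariants, except possibly when $m=2$,
$\on{char}(\bF)=2$ and $R^{-2}\neq0$. The assertion follows by induction on $m$.
\end{proof}

\ssec{Proof of Proposition \ref{descent}}

View $a$ as an element of $H^0(Y,\wK)^\Sigma$, and let $\bar a$ be its image in
$H^0(Y,\tau^{\geq -m}\wK)^\Sigma$.

In cases (1) and (2), Lemma \ref{five} gives $u:\bF_Y\to\tau^{\geq -m}\CK$ with
$\iota_m(u)=\bar a$. Let $\epsilon:\CP\to\bF_Y$ be the fiber of
$$\bF_Y\overset{u}\to\tau^{\geq -m}\CK\to(\tau^{<-m}\CK)[1].$$
This is an $m$-approximation, and $u\circ\epsilon$ lifts to a morphism $a':\CP\to\CK$.
The difference $\iota\circ a'-a\circ\epsilon$ factors through a morphism
$\CP\to\tau^{<-m}\wK$. The fiber $\CP'$ of the latter is an $(m-1)$-approximation on which
the difference vanishes. So $a'$ is an $m$-descent.

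For (3), let $a':\CP\to\CK$ be any $2$-descent. Its truncation is a class
$u\in H^0(Y,\tau^{\geq -2}\CK)$. For a $1$-approximation $\CP'$, the cone of
$\CP'\to\bF_Y$ lies in degrees $\leq -3$. Hence the map
$$H^0(Y,\tau^{\geq -2}\wK)\to\Hom(\CP',\tau^{\geq -2}\wK)$$
is injective. It follows that $\iota_2(u)=\bar a$, and so $u$ is determined by $a$.

On the curve $X$ we have $H^0(X,\Delta^*\CK)=H^0(X,\Delta^*\tau^{\geq -2}\CK)$.
Under this identification, the composition of $\Delta^*a'$ with the section of
$\Delta^*\epsilon$ is $\Delta^*u$. The morphism $a'|_X$ is obtained from it by composing with
the restriction of the counit $A\boxtimes\CK\to H(W^{(\db)},B)$. So it depends only on $a$.
\qed

\section{Symmetric powers of local systems} \label{powers}

\ssec{Proof of Proposition \ref{kunneth}} \label{proof kunneth}

The assertion is clear in characteristic $0$. By the usual K\"unneth formula, we may assume
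that $\db=(d)$.

Let $C=R\Gamma(X,L)$, regarded as a cosimplicial vector space. Deligne's symmetric
K\"unneth formula (\cite{De}, Th\'eor\`eme 5.5.21) states that
$$R\Gamma(X^{(d)},L^{(d)})\simeq\Gamma^d(C),$$
where $\Gamma^d$ is applied termwise. The isomorphism is constructed from external products
of sections. So it identifies our map with the one induced by
$\Gamma^d(C)\to C^{\otimes d}$. The formula is stated for flat sheaves over torsion rings.
For a local field $\bF$, we apply it to the finite quotients of a lattice in $L$, pass to
the limit and invert the uniformizer.

Now dualize. Put $C_i=H^i(X,L)^*$, so that $C^*\simeq C_0\oplus C_1[1]\oplus C_2[2]$.
The d\'ecalage formulas (\cite{Il}, Ch. I, Proposition 4.3.2.1) compute the homotopy algebra
of the simplicial symmetric algebra:
$$\pi_*\Sym(C^*)\simeq\Sym(C_0)\otimes\Lambda(C_1)\otimes\Gamma(C_2),$$
where $C_i$ has degree $i$. The dual of our map is the multiplication
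$$\bigl((C_0\oplus C_1\oplus C_2)^{\otimes d}\bigr)_{\Sigma_d}\to\pi_*\Sym^d(C^*),$$
where $\Sigma_d$ acts with Koszul signs.

In degrees $\leq3$ no $\Gamma^q(C_2)$ with $q\geq2$ occurs. So in this range the
multiplication is surjective, and its kernel is spanned by the multiples of the squares
$v^2$ with $v\in C_1$. These have degree at least $2$, and they are zero when
$\on{char}(\bF)\neq2$. \qed

\ssec{Proof of Proposition \ref{laumon}} \label{proof laumon}

We work with kernels on the Beilinson--Drinfeld Grassmannian over $X^{(\db)}$.
Let $\CT_\db$ be the direct image under $\sym$ of the kernel of
$H(W^{\boxtimes d},\cdot)$. Then $\CT_\db[d]$ is a spherical perverse sheaf with an action
of $\Sigma_\db$. Define $\CL_\db[d]$ to be the image of its endomorphism
$\sum_{\sigma\in\Sigma_\db}\sigma$, the norm. We get maps
$$\CT_\db\overset{\pi}\to\CL_\db\overset{\iota}\to\CT_\db,$$
and we let $H(W^{(\db)},\cdot)$ be the Hecke functor with kernel $\CL_\db$.

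Convolution of spherical perverse sheaves is exact (\cite{Ga}, Sect. 2.4), so it commutes
with taking images. This gives (1). The norm of $\Sigma_{d+e}$ is the norm of
$\Sigma_d\times\Sigma_e$ times a sum of coset representatives. Hence
$\CL_{(d+e)}\subset\add_*\CL_{(d,e)}$, which gives the map in (3).

\medskip

\noindent{\it Claim. The $*$-restriction of $\CL_\db$ to the fiber over a $k$-point $D$ is
perverse, and $\iota$ identifies it with the $\Sigma_\db$-invariants in the restriction
of $\CT_\db$.}

\medskip

By factorization and by (1), we may assume that $\db=(d)$ and $D=d\cdot x$. Over the strict
henselization at $D$, the kernels depend only on the restriction of $E$ to the strict
henselization at $x$. So we may assume that $W=V_0^{\oplus n}$. Then $\CL_{(d)}$ is the sum,
over all decompositions $d=q_1+\dots+q_n$, of the convolutions of the analogous kernels for
$V_0$ in degrees $q_i$. Also $\Gamma^d(W_x)=\bigoplus\bigotimes_i\Gamma^{q_i}(V_0)$.
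It therefore suffices to prove the claim with $V_0$ in place of $W$.

Let $Q_d$ be the Quot scheme of modifications of length $d$. It is smooth and irreducible,
of dimension $nd$. Let $p:\widetilde Q_d\to Q_d$ be the scheme of complete flags of
modifications. The map $p$ is small and is generically a $\Sigma_d$-covering \cite{La}.
We have $\CT_{(d)}=p_*\bF[d(n-1)]$. By smallness, the norm is the composition of the trace
and the unit, $p_*\bF\to\bF\to p_*\bF$, since this holds generically. The perverse sheaf
$\bF_{Q_d}[nd]$ is simple, so $\CL_{(d)}=\bF_{Q_d}[d(n-1)]$.

The fiber of $Q_d$ over $d\cdot x$ is, up to nilpotents, the Schubert variety of the weight
$(d,0,\dots,0)$. It has dimension $d(n-1)$ and is locally cut out by $d$ equations. Hence the
shifted constant sheaf on it is perverse. The complement of the open orbit has codimension
at least $2$. So this perverse sheaf is the zeroth perverse cohomology of the
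$!$-extension from the open orbit.

By \cite{MV}, Proposition 13.1, it corresponds to the Weyl module $\Gamma^d(V_0)$.
The map $\iota$ is non-zero over the open orbit, and
$\Hom_\cG(\Gamma^d(V_0),V_0^{\otimes d})$ is spanned by the inclusion. This proves the claim.

\medskip

By the claim, $\Delta^*\CL_\db[1]$ lies in perverse degrees $\leq0$. So the invariant map
$\Delta^*\iota$ factors uniquely through the kernel attached to $\Gamma^\db(W)$. The resulting
map is an isomorphism on every fiber. This proves (2). The compatibilities on the diagonal
in (2) and (3) hold because, at the level of kernels, they concern maps between perverse
subobjects of the same object.

Finally, up to the shift by $2d$, Verdier duality replaces $E$ by $E^*$ and exchanges
$\iota$ and $\pi$. The claim for $E^*$ thus says that $\pi$ identifies $i_D^!\CL_\db[2d]$ with
the coinvariants of the perverse sheaf $i_D^!\CT_\db[2d]$. Let $N$ be the representation of
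$\cG^s\times\Sigma_\db$ that corresponds to the latter. By proper base change and the
K\"unneth formula, applying a kernel to $B$ commutes with $i_D^!$. This proves (4). \qed

\end{document}
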